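\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Regularity of the canonical windows of a Gabor frame]
{A note on the regularity of the canonical windows of a Gabor frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Philipp, and Voigtlaender proved that if the window of a Gabor frame over a lattice
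lies in the Sobolev space $H^1(\R^d)$, in the weighted space $L^2_{1+|x|}(\R^d)$, or in their
intersection, then so do the canonical dual window and the canonical tight window.
We give a short and elementary proof of this theorem.
Expanding a few squared norms shows that both canonical windows are Lipschitz functions of the
original window with respect to the $L^2$-norm.
The theorem follows by comparing the window with its own translates and modulations.
The proof also yields sharp estimates which involve only the lower frame bound.
\end{abstract}

\subjclass[2020]{Primary: 42C15. Secondary: 46E35.}
\keywords{Gabor frames, canonical dual window, canonical tight window, Sobolev space, difference quotients.}

\maketitle

\section{Introduction}

A Gabor frame $(g,\La)$ over a lattice $\La\subset\R^{2d}$, with frame operator $S$, comes with
two further windows: the \emph{canonical dual window} $S^{-1}g$ and the \emph{canonical tight
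window} $S^{-1/2}g$. These functions appear in the reconstruction formulas for the frame, so one
would like them to be as smooth and as well localized as $g$.
Three basic spaces in which to measure this are
\[
  H^1(\R^d)=\{f\in L^2 : |\omega|\,\widehat f(\omega)\in L^2\},
  \qquad
  L^2_{1+|x|}(\R^d)=\{f\in L^2 : |x|\,f(x)\in L^2\},
\]
and $\HH^1(\R^d)=H^1(\R^d)\cap L^2_{1+|x|}(\R^d)$, the space that occurs in the Balian--Low theorem.

For separable lattices, the dual window is known to inherit membership in the Schwartz space
\cite{Janssen}, in the Feichtinger algebra \cite{GL}, and in the Wiener amalgam space
$W(L^\infty,\ell^1)$ \cite{KO}. The last two results rest on noncommutative versions of Wiener's lemma.
The three spaces above were treated, for arbitrary lattices, by Lee, Philipp, and Voigtlaender
\cite[Theorem~1.1]{LPV}. Their theorem has recently been used in the proof of a sharp Balian--Low
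theorem for general lattices \cite{CKP}.
The purpose of this note is to give a simpler proof of it, in the following quantitative form.
The estimates \eqref{e:main} are not contained in \cite{LPV}.

\begin{thm}\label{t:main}
Let $V$ be one of the spaces $H^1(\R^d)$, $L^2_{1+|x|}(\R^d)$, $\HH^1(\R^d)$, and let
$\La\subset\R^{2d}$ be a lattice. Suppose that $g\in V$ generates a frame $(g,\La)$ for $L^2(\R^d)$,
with frame operator $S$ and lower frame bound $A$.
Then $S^{-1}g\in V$ and $S^{-1/2}g\in V$, and $(S^{-1/2}g,\La)$ is a Parseval frame for $L^2(\R^d)$.
More precisely, for $\alpha\in\{1,\frac12\}$ and $j\in\{1,\dots,d\}$,
\begin{equation}\label{e:main}
  \|x_j\,S^{-\alpha}g\|_{L^2}\le A^{-\alpha}\|x_j\,g\|_{L^2}
  \qquad\text{and}\qquad
  \|\omega_j\,\calF[S^{-\alpha}g]\|_{L^2}\le A^{-\alpha}\|\omega_j\,\widehat g\|_{L^2},
\end{equation}
where the value $\infty$ is allowed.
\end{thm}

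The constants cannot be improved, since equality holds whenever $S=A\Id$.

The proof in \cite{LPV} goes through the action of $S$ on the Banach space of Bessel vectors in $V$.
A formula for $\partial_j(Sf)$ is derived from the duality between $\La$ and its adjoint lattice and
from the fundamental identity of Gabor analysis. This formula is used to show that $S$ has the same
spectrum on that Banach space as on $L^2$, and the holomorphic functional calculus then gives the theorem.
Our proof needs none of these steps and takes place entirely in $L^2(\R^d)$.
Its starting point is the symmetry
\[
  \sum_{\la\in\La}|\ip{f}{\pi(\la)g}|^2=\sum_{\la\in\La}|\ip{g}{\pi(\la)f}|^2,
\]
which holds because $\La=-\La$. From it we deduce that the maps $g\mapsto S^{-1}g$ and
$g\mapsto S^{-1/2}g$ are Lipschitz on the set of windows with a given lower frame bound
(Proposition~\ref{p:stable}). Both maps also commute with all time-frequency shifts.
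Hence they preserve bounds on difference quotients, and such bounds characterize $V$.

We point out that Proposition~\ref{p:stable} has close relatives in the literature.
Janssen and Strohmer \cite{JS} showed that $S^{-1/2}g$ is the Parseval window nearest to $g$, and
Han \cite{Han} proved this for projective representations of countable groups.
Identity \eqref{e:tight} below is a quantitative form of their result.
Identity \eqref{e:trace} is an instance of the well-known fact that Parseval windows implement the
trace on the commutant of $\pi(\La)$; cf.\ \cite{DLL,Han}.
The two Lipschitz bounds are modeled on perturbation bounds for the pseudo-inverse and the
unitary polar factor of a matrix; see Wedin \cite{Wedin} and Li \cite{Li}.
We do not rely on any of these results. To our knowledge, such estimates have not been applied
to the regularity of Gabor windows before.

In Section~\ref{s:Bessel} we fix the notation and verify three standard facts about Bessel vectors.
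Section~\ref{s:stable} contains the Lipschitz estimates, and Section~\ref{s:dual} completes the
proof of Theorem~\ref{t:main}.
The appendix is not needed for that proof. It shows that difference quotients also recover two
further results of \cite{LPV}, namely the bijectivity of $S$ on the Bessel vectors in $V$ and the
extension to frame sequences.

\section{Bessel vectors and canonical windows}\label{s:Bessel}

We write $\|\cdot\|$ for the norms of $L^2(\R^d)$ and $\ell^2(\La)$ and for operator norms.
The Fourier transform is normalized by
$\calF f(\omega)=\widehat f(\omega)=\int f(x)e^{-2\pi i x\cdot\omega}\,dx$.
For $z=(a,b)\in\R^d\times\R^d$, let
\[
  T_af(x)=f(x-a),\qquad M_bf(x)=e^{2\pi i b\cdot x}f(x),\qquad \pi(z)=T_aM_b .
\]
The operators $\pi(z)$ are unitary, and \emph{up to scalar factors of modulus one} we have
\begin{equation}\label{e:proj}
  \pi(z)\pi(z')=\pi(z+z')=\pi(z')\pi(z)\qquad\text{and}\qquad \pi(z)^*=\pi(-z).
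\end{equation}

Throughout, $\La\subset\R^{2d}$ is a fixed lattice and $(g,\La)=(\pi(\la)g)_{\la\in\La}$.
A function $g\in L^2(\R^d)$ is a \emph{Bessel vector}, written $g\in\calB_\La$, if
$C_gf:=(\ip{f}{\pi(\la)g})_{\la\in\La}$ defines a bounded operator $C_g:L^2(\R^d)\to\ell^2(\La)$.
Its \emph{frame operator} is then $S_g:=C_g^*C_g$, so that
\begin{equation}\label{e:S}
  S_gf=\sum_{\la\in\La}\ip{f}{\pi(\la)g}\,\pi(\la)g
  \qquad\text{and}\qquad
  \ip{S_gf}{f'}=\ip{C_gf}{C_gf'} .
\end{equation}
For $g\in\calB_\La$, the system $(g,\La)$ is a \emph{frame with lower bound} $A>0$ if $S_g\ge A\Id$.
It is a \emph{Parseval frame} if $S_g=\Id$, that is, if $C_g$ is an isometry.

\begin{lem}\label{l:basic}
Let $f,g\in\calB_\La$.
\begin{enumerate}
\item[(a)] We have $\|C_gf\|=\|C_fg\|$.
\item[(b)] For every $z\in\R^{2d}$ we have $\pi(z)g\in\calB_\La$ and $S_{\pi(z)g}=\pi(z)S_g\pi(z)^*$.
Moreover, $S_g$ commutes with $\pi(\la)$ for all $\la\in\La$.
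\item[(c)] If a bounded operator $R$ commutes with $\pi(\la)$ for all $\la\in\La$,
then $Rg\in\calB_\La$ and $C_{Rg}=C_gR^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{e:proj}, $|\ip{f}{\pi(\la)g}|=|\ip{g}{\pi(-\la)f}|$. Square and sum over $\La=-\La$.

(b) Multiplying the members of a system by unimodular factors affects neither the Bessel property
nor the sum in \eqref{e:S}. Up to such factors, $(\pi(z)g,\La)$ is the image of $(g,\La)$ under the
unitary $\pi(z)$, which gives the first claim. If $z\in\La$, it is also a rearrangement of $(g,\La)$,
again up to such factors. In that case $\pi(z)S_g\pi(z)^*=S_{\pi(z)g}=S_g$.

(c) For all $\phi\in L^2(\R^d)$ we have $\ip{\phi}{\pi(\la)Rg}=\ip{R^*\phi}{\pi(\la)g}$.
\end{proof}

Now let $(g,\La)$ be a frame. Every real power $S_g^\alpha$ is a norm limit of polynomials in $S_g$
and thus commutes with each $\pi(\la)$. Hence part (c) applies to $R=S_g^{\alpha}$ and shows that
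the frame operator of $S_g^\alpha g$ is $S_g^{1+2\alpha}$. In particular,
\begin{equation}\label{e:canon}
  S_\gamma=S_g^{-1}\quad\text{for }\gamma=S_g^{-1}g,
  \qquad\text{and}\qquad
  S_u=\Id\quad\text{for }u=S_g^{-1/2}g .
\end{equation}

\section{Stability of the canonical windows}\label{s:stable}

The following proposition is the core of the proof. It assumes no regularity of the windows.

\begin{prop}\label{p:stable}
Let $(g,\La)$ and $(h,\La)$ be frames for $L^2(\R^d)$ with lower bounds $A_g$ and $A_h$. Then
\[
  \|S_g^{-1}g-S_h^{-1}h\|\le\frac{\|g-h\|}{\sqrt{A_gA_h}}
  \qquad\text{and}\qquad
  \|S_g^{-1/2}g-S_h^{-1/2}h\|\le\frac{2\,\|g-h\|}{\sqrt{A_g}+\sqrt{A_h}} .
\]
\end{prop}

\begin{proof}
Put $\gamma=S_g^{-1}g$, $\eta=S_h^{-1}h$, $u=S_g^{-1/2}g$, and $v=S_h^{-1/2}h$.
By \eqref{e:canon}, $C_u$ and $C_v$ are isometries. Parts (a) and (c) of Lemma~\ref{l:basic}
therefore give, for every $\alpha\in\R$,
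\begin{equation}\label{e:trace}
  \|S_g^\alpha u\|=\|C_vS_g^\alpha u\|=\|C_{S_g^\alpha u}\,v\|=\|C_uS_g^\alpha v\|=\|S_g^\alpha v\| .
\end{equation}

\emph{The dual windows.} We have $S_g\gamma=g$ and, by \eqref{e:canon}, $S_\eta h=\eta$.
Also, $\ip{g}{\gamma}=\|u\|^2$ and $\ip{\eta}{h}=\|v\|^2$. Expanding the squares with \eqref{e:S}, we find
\begin{align*}
  \|C_g(\gamma-\eta)\|^2&=\|u\|^2-2\Re\ip{g}{\eta}+\|C_g\eta\|^2,\\
  \|C_\eta(h-g)\|^2&=\|v\|^2-2\Re\ip{\eta}{g}+\|C_\eta g\|^2 .
\end{align*}
The right-hand sides agree term by term, by \eqref{e:trace} with $\alpha=0$ and
Lemma~\ref{l:basic}(a). Since $S_g\ge A_g\Id$ and $S_\eta=S_h^{-1}\le A_h^{-1}\Id$, it follows that
\[
  A_g\|\gamma-\eta\|^2\le\|C_g(\gamma-\eta)\|^2=\|C_\eta(h-g)\|^2\le A_h^{-1}\|g-h\|^2 .
\]

\emph{The tight windows.} We have $S_g^{1/2}u=g$, so \eqref{e:trace} with $\alpha=\frac14$ gives
$\|S_g^{1/4}v\|^2=\|S_g^{1/4}u\|^2=\ip{g}{u}$. Expanding the square, we find
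\begin{equation}\label{e:tight}
  \|S_g^{1/4}(u-v)\|^2=2\ip{g}{u}-2\Re\ip{g}{v}=2\Re\ip{g}{u-v}.
\end{equation}
Interchanging $g$ and $h$ yields $\|S_h^{1/4}(u-v)\|^2=2\Re\ip{h}{v-u}$.
Adding the two identities, we obtain
\[
  \big(\sqrt{A_g}+\sqrt{A_h}\big)\|u-v\|^2\le 2\Re\ip{g-h}{u-v}\le 2\,\|g-h\|\,\|u-v\| .\qedhere
\]
\end{proof}

\section{Difference quotients and dual windows}\label{s:dual}

We recall the classical description of our spaces by difference quotients.
Here, $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\begin{lem}\label{l:dq}
For $f\in L^2(\R^d)$ and $j\in\{1,\dots,d\}$, the following identities hold in $[0,\infty]$:
\[
  \|x_jf\|=\sup_{t>0}\frac{\|M_{te_j}f-f\|}{2\pi t}
  \qquad\text{and}\qquad
  \|\omega_j\widehat f\|=\sup_{t>0}\frac{\|T_{te_j}f-f\|}{2\pi t}.
\]
\end{lem}

\begin{proof}
The quotient $|e^{\pm2\pi itx_j}-1|/(2\pi t)$ is at most $|x_j|$ and tends to $|x_j|$ as $t\to0$.
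Together with Fatou's lemma, this gives the first identity. The second follows in the same way from
Plancherel's theorem and $\calF[T_{te_j}f]=M_{-te_j}\widehat f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The Parseval property is part of \eqref{e:canon}. Let $\alpha\in\{1,\frac12\}$ and $z\in\R^{2d}$, and
put $h=\pi(z)g$. By Lemma~\ref{l:basic}(b) we have $S_h=\pi(z)S\pi(z)^*$.
Thus $(h,\La)$ is a frame with the same lower bound $A$, and $S_h^{-\alpha}h=\pi(z)S^{-\alpha}g$.
Proposition~\ref{p:stable} now reads
\begin{equation}\label{e:modulus}
  \|\pi(z)S^{-\alpha}g-S^{-\alpha}g\|\le A^{-\alpha}\,\|\pi(z)g-g\| .
\end{equation}
Take $z=(0,te_j)$ or $z=(te_j,0)$, divide by $2\pi t$, and pass to the supremum over $t>0$.
By Lemma~\ref{l:dq}, the result is \eqref{e:main}.
The first estimate in \eqref{e:main} shows that $S^{-\alpha}g\in L^2_{1+|x|}(\R^d)$ if
$g\in L^2_{1+|x|}(\R^d)$, and the second shows the same for $H^1(\R^d)$.
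Together, they cover $\HH^1(\R^d)$.
\end{proof}

\begin{rem}
Estimate \eqref{e:modulus} holds for every frame $(g,\La)$, so it also applies to fractional
regularity. For $0<s<1$, Tonelli's theorem and a change of variables give
\[
  \int_{\R^d}\|M_bf-f\|^2\,\frac{db}{|b|^{d+2s}}=c_{d,s}\,\big\||x|^sf\big\|^2
\]
with $0<c_{d,s}<\infty$, and likewise for translations on the Fourier side.
Hence both canonical windows also inherit membership in $H^s(\R^d)$ and in $L^2_{(1+|x|)^s}(\R^d)$.
\end{rem}

\appendix

\section{Functions of the frame operator and frame sequences}

Let $V$ be one of the three spaces in Theorem~\ref{t:main}, and put $V_\La=V\cap\calB_\La$.
We give a direct proof of the result from \cite[Section~4]{LPV} that holomorphic functions of the
frame operator leave $V_\La$ invariant. Besides the holomorphic functional calculus, it uses
Moyal's identity \cite[Theorem~3.2.1]{Groechenig}, which states that
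$\int_{\R^{2d}}|\ip{\phi}{\pi(z)f}|^2\,dz=\|\phi\|^2\|f\|^2$ for all $\phi,f\in L^2(\R^d)$.

\begin{lem}\label{l:S}
For $f,g,h\in\calB_\La$ we have $\|(S_g-S_h)f\|\le(\|C_g\|+\|C_h\|)\,\|C_f\|\,\|g-h\|$.
\end{lem}

\begin{proof}
With $k=g-h$ we have $S_g-S_h=C_g^*C_k+C_k^*C_h$. By Lemma~\ref{l:basic}(a),
\[
  \|C_g^*C_kf\|\le\|C_g\|\,\|C_fk\|\le\|C_g\|\,\|C_f\|\,\|k\| .
\]
It remains to estimate $y:=C_k^*C_hf$. By polarization, $C_k^*C_h$ is a linear combination of frame
operators, so it commutes with each $\pi(\la)$. Lemma~\ref{l:basic}(c) gives $C_y=C_fC_h^*C_k$.
Fix a unit vector $\phi\in L^2(\R^d)$ and a measurable fundamental domain $Q$ of $\La$.
The sets $\la-Q$ partition $\R^{2d}$, so \eqref{e:proj} and Moyal's identity, applied to $y$ and to $k$, yield
\[
  \|y\|^2=\int_Q\|C_y\pi(z)\phi\|^2\,dz
  \le\|C_f\|^2\|C_h\|^2\int_Q\|C_k\pi(z)\phi\|^2\,dz
  =\|C_f\|^2\|C_h\|^2\|k\|^2 .\qedhere
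\]
\end{proof}

\begin{prop}\label{p:calculus}
Let $g\in V_\La$ and $S=S_g$, and let $F$ be holomorphic on an open set $\Omega$ containing the
spectrum $\sigma(S)$. Then $F(S)$ maps $V_\La$ into itself.
\end{prop}

\begin{proof}
Let $f\in V_\La$. Lemma~\ref{l:basic} shows that $F(S)f\in\calB_\La$. Write
$F(S)=\frac1{2\pi i}\int_\Gamma F(\zeta)R_\zeta\,d\zeta$, where $R_\zeta=(\zeta-S)^{-1}$ and
$\Gamma$ is a contour surrounding $\sigma(S)$ in $\Omega$. Let $\delta>0$ be the distance from
$\Gamma$ to $\sigma(S)$. For $z\in\R^{2d}$ and $h=\pi(z)g$ we have
$\pi(z)R_\zeta=(\zeta-S_h)^{-1}\pi(z)$, and the resolvent identity gives
\[
  \pi(z)R_\zeta f-R_\zeta f=(\zeta-S_h)^{-1}\big[\pi(z)f-f+(S_h-S)R_\zeta f\big].
\]
For $\zeta\in\Gamma$, both resolvents have norm at most $\delta^{-1}$. Moreover, Lemma~\ref{l:basic}
gives $\|C_{R_\zeta f}\|\le\delta^{-1}\|C_f\|$ and $\|C_h\|=\|C_g\|$. Thus, by Lemma~\ref{l:S},
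\[
  \|\pi(z)R_\zeta f-R_\zeta f\|
  \le\delta^{-1}\|\pi(z)f-f\|+2\delta^{-2}\|C_g\|\,\|C_f\|\,\|\pi(z)g-g\| .
\]
Integrating over $\Gamma$, we obtain a constant $K$, independent of $z$, such that
\[
  \|\pi(z)F(S)f-F(S)f\|\le K\big(\|\pi(z)f-f\|+\|\pi(z)g-g\|\big).
\]
Lemma~\ref{l:dq} now shows that $F(S)f\in V$.
\end{proof}

Let $g\in V$. If $(g,\La)$ is a frame for $L^2(\R^d)$, the choices $F(\zeta)=\zeta^{\pm1}$ show that
$S$ is a bijection of $V_\La$.
If $(g,\La)$ is only a frame for its closed linear span, with bounds $A$ and $B$, then $S$ vanishes
on the orthogonal complement of that span, and $\sigma(S)\subset\{0\}\cup[A,B]$.
Taking $F=0$ near $0$ and $F(\zeta)=\zeta^{-1}$ near $[A,B]$, we obtain the pseudo-inverse
$F(S)=S^\dagger$. Hence the canonical dual window $S^\dagger g$ of the frame sequence belongs to $V$.

\end{document}
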